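\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\done}{\hfill\ensuremath{\Box}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\thick}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\cofib}{cofibre}
\DeclareMathOperator{\fib}{fibre}
\DeclareMathOperator*{\colim}{colim}
\newenvironment{prooflike}[1]{\begin{trivlist}\item\textbf{#1}\ }{\end{trivlist}}
\newenvironment{proof}{\begin{prooflike}{Proof}}{\end{prooflike}}

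\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{predefn}[thm]{Definition}
\newenvironment{defn}{\begin{predefn}\upshape}{\end{predefn}}
\newtheorem{preexamples}[thm]{Examples}
\newenvironment{examples}{\begin{preexamples}\upshape}{\end{preexamples}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\sloppy

\title{The Euler characteristic of a homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
For each prime $p$, the Euler characteristic of finite complexes and the homotopy cardinality of $p$-finite spaces are shown to be restrictions of one invariant. It is additive on pushouts, multiplicative on fibrations, and defined on a class of spaces closed under both operations. It is the universal such invariant, and its ring of values is $\Z[1/p]$. This solves a problem of Baez at every prime, and gives a universal property for the Euler characteristic of finite categories whose endomorphism monoids are $p$-groups. The proof rests on a finiteness theorem for actions up to homotopy.

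\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

There are two standard ways to measure the size of a homotopy type. If it has finitely many cells, we take its Euler characteristic. If it has finitely many non-trivial homotopy groups, all finite, we take its \demph{homotopy cardinality}~\cite{BD},
\[
|X| = \sum_{x \in \pi_0 X}\ \prod_{n \geq 1} |\pi_n(X, x)|^{(-1)^n}.
\]
The two behave alike, although hardly any space has both. Baez~\cite{Baez} asked whether they are instances of a single invariant, obeying inclusion-exclusion for pushouts and the product formula for fibrations.

Leinster's Euler characteristic of a finite category~\cite{Lei} suggests that they are. For a poset it is the Euler characteristic of the classifying space, and for a groupoid it is the homotopy cardinality. Leinster asked for a universal property of this invariant, like Schanuel's for polyhedra~\cite{Sch}, and asked where its values ought to lie. Here we answer Baez's question one prime at a time, and with it Leinster's for the corresponding categories.

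The result is easy to state. A space is \demph{$p$-finite} if it has finitely many components, each with finitely many non-trivial homotopy groups, all finite $p$-groups. Let $\cT_p$ be the smallest class of homotopy types that contains the $p$-finite spaces (the empty one included), is closed under homotopy pushouts, and is closed under extensions. The last condition means that if $F \to E \to B$ is a fibre sequence with $B$ connected and $F, B \in \cT_p$, then $E \in \cT_p$. Consider functions $\psi$ from $\cT_p$ to a commutative ring such that
\begin{itemize}
\item[(E1)] $\psi(\emptyset) = 0$ and $\psi(\mathrm{point}) = 1$;
\item[(E2)] $\psi(Y \cup_X Z) = \psi(Y) + \psi(Z) - \psi(X)$ for every homotopy pushout;
\item[(E3)] $\psi(E) = \psi(F)\,\psi(B)$ for every fibre sequence as above.
\end{itemize}
We prove that there is such a function $\chi \colon \cT_p \to \Z[1/p]$, and that every other is obtained from $\chi$ by a unique ring homomorphism (\S\ref{sec:euler}). It restricts to Euler characteristic on finite complexes and to homotopy cardinality on $p$-finite spaces. If all the endomorphism monoids of a finite category are $p$-groups, then its Euler characteristic is $\chi$ of its classifying space (\S\ref{sec:cats}).

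The restriction to one prime is forced: if all primes are admitted, only the zero ring carries such a function. For general finite categories the Euler characteristic is not determined by the classifying space at all, and we offer no universal property for them. Examples of both failures are given in \S\ref{sec:cats}.

Others have studied the smaller class generated from the $p$-finite spaces by pushouts alone. For odd $p$, Yanovski~\cite{Yan} extended homotopy cardinality additively to that class. He extrapolates Morava $K$-theoretic Euler characteristics $\ell$-adically, for a prime $\ell$ dividing $p - 1$, so the method is not available when $p = 2$. An earlier preprint of Berman~\cite{Ber} observes the obstruction to mixing primes, and announces that the connected $p$-finite spaces are independent in the additive Grothendieck group. The idea of attacking the problem through Lurie's form of the Sullivan conjecture~\cite{LurS} is Berman's. We use no results from either paper, and recover the additive statements in Corollary~\ref{cor:indep}. To our knowledge, closure under extensions and the full product formula~(E3) are new at every prime.

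Extensions are where the difficulty lies. Suppose that $F$ is glued together from finitely many $p$-finite pieces. In a fibration with fibre $F$, the loop space of the base acts on $F$ only up to homotopy, and it need not respect the pieces. So there is no visible reason for the total space to have any finite description. We show that it has one, after $p$-adic completion, suspension and passage to retracts (\S\ref{sec:finite}). The proof removes the highest homotopy groups of the pieces one at a time, until Smith theory applies. The necessary algebra is set up first (\S\ref{sec:cells}).

\section{Families and cells}
\label{sec:cells}

We fix a prime $p$ and use the language of $\infty$-categories, so that limits and colimits are homotopy limits and colimits. Cohomology has coefficients in $\F_p$, and is reduced for pointed objects. We work with $p$-profinite spaces, whose standard properties (A1)--(A5) are listed in the Appendix.

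The limit of a diagram $U$ indexed by a space $K$ is written $\Gamma(K, U)$ and thought of as a space of sections. We constantly use the fact that \emph{$\Gamma(K, -)$ preserves finite colimits when $K$ is connected and $p$-finite} (Theorem~\ref{thm:atomic}).

\begin{defn}
A \demph{base} is a connected space with finite fundamental group and $p$-finite universal cover. A \demph{family} over a base $B$ is a functor from $B$ to pointed $p$-profinite spaces. We write $\cS(B)$ for the stable $\infty$-category obtained from the families over $B$ by formally inverting suspension and then splitting idempotents. When $B$ is a point we write $\cS$.
\end{defn}

If $U \in \cS(B)$ is the image of an idempotent $e$, then $U \oplus \Sigma U$ is the cofibre of $1 - e$, and so is a shift of a family. This lets us transfer statements from families to all objects of $\cS(B)$. For instance, $Y \in \cS$ has cohomology $H^*Y$, which is bounded below and vanishes only if $Y = 0$; and $U \in \cS(B)$ is zero if its \demph{fibre} $U_b \in \cS$ at a point $b \in B$ is zero. We say that $Y$ has \demph{finite type} if each $H^n Y$ is finite-dimensional.

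A map of bases $q \colon B' \to B$ induces exact functors of restriction, $\cS(B) \to \cS(B')$, and of fibrewise colimit, $q_! \colon \cS(B') \to \cS(B)$.

\begin{defn}
A \demph{cell} over $B$ is a connected $p$-finite space $X$ with a map to $B$. Its fibres $X_b$ are $p$-finite, and $[X]$ denotes the family $b \mapsto (X_b)_+$. For a collection $\cK$ of cells, $\thick{\cK}$ is the thick subcategory of $\cS(B)$ generated by the $[X]$ with $X \in \cK$. An object is \demph{tame} if it lies in $\thick{\cK}$ for some finite $\cK$.
\end{defn}

The functor $q_!$ sends cells to cells, and the fibre of a cell is a finite sum of cells over a point. Each cell $X$ gives an exact functor $\Gamma(X, -) \colon \cS(B) \to \cS$. Writing $\map$ for mapping spectra, we put
\[
U(X) = \map([X], U) \simeq \map(S^0, \Gamma(X, U)).
\]
We have $\Gamma(X, [X']) = \Map_B(X, X')_+$, and $\Map_B(X, X')$ is $p$-finite. So by~(A5), $\map([X], [X'])$ is connective, and its $\pi_0$ is the free $\Z_p$-module on $\pi_0 \Map_B(X, X')$.

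We regard a collection $\cK$ as a full subcategory of the spaces over $B$. Its homotopy category $\Ho\cK$ has finite hom-sets.

\begin{lemma}\label{lemma:cauchy}
Idempotents split in the homotopy category of cells over $B$.
\end{lemma}

\begin{proof}
Given an idempotent $e$ on $X$, let $X'$ be the limit of the tower $\cdots \to X \to X$ whose maps are $e$. All homotopy groups involved are finite, so $X'$ is a cell and there are no $\lim^1$ terms. Hence for each cell $K$, the set $\pi_0\Map_B(K, X')$ is naturally the image of $e$ on $\pi_0 \Map_B(K, X)$. Now apply the Yoneda Lemma. \done
\end{proof}

In particular, every finite set of cells lies in a finite set that is closed under retracts.

\begin{lemma}\label{lemma:descent}
Let $q \colon B' \to B$ be a map of bases with connected $p$-finite fibres, and let $U \in \cS(B')$.
\begin{enumerate}
\item For a cell $X$ over $B$,
\[
\Gamma(X, q_! U) \simeq \colim_f \Gamma((X, f), U),
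\]
where $f$ ranges over the $p$-finite space of lifts of $X$ to $B'$.
\item If $\Gamma(X, q_! U)$ is zero, or has finite type, then so does each $\Gamma((X, f), U)$.
\item If $q_! U = 0$ then $U = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), pull back along $X \to B$, so that $B = X$ and $B'$ is $p$-finite. Take an unpointed diagram $U$ on $B'$, with colimit $Z \to B'$. By~(A2), the left-hand side is the space of sections of $Z \to X$. This maps to the space of lifts, with fibre $\Gamma((X, f), U)$ over $f$. By~(A2) again it is the colimit of those fibres. Collapsing base-points is a finite colimit, so the pointed statement follows.

A finite $p$-group acting on a non-zero $\F_p$-vector space has non-zero invariants, and if the space is infinite-dimensional then so are the invariants. Consider the Serre spectral sequence for a colimit over a connected $p$-finite space. Apply the remark in the lowest degree in which the cohomology of the fibre is non-zero, or infinite-dimensional. We find that if the colimit is zero, or of finite type, then so is the fibre. This proves (b) and~(c). \done
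\end{proof}

Let $\cK$ be a finite set of cells. A \demph{module} on $\cK$ is a functor $S$ from $\Ho\cK$ to finite-dimensional $\F_p$-vector spaces. For $U \in \cS(B)$, write $U \otimes_\cK S$ for the coend over $\cK$ of $X \mapsto U(X)$ with $S$. Call $S$ \demph{good} for $U$ if $\pi_n(U \otimes_\cK S) = 0$ for all large $n$.

Good modules are closed under summands, and if two terms of a short exact sequence are good then so is the third. If $U \in \thick{\cK}$ then every module is good, since $[X] \otimes_\cK S \simeq S(X)$ for $X \in \cK$. There is a partial converse.

\begin{lemma}\label{lemma:criterion}
Suppose that $\Gamma(X, U)$ has finite type for all $X \in \cK$, and that every simple module on $\cK$ is good for $U$. Then there are $V \in \thick{\cK}$ and a map $V \to U$ inducing an equivalence on $\Gamma(X, -)$ for all $X \in \cK$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the endomorphism ring spectrum of $\bigoplus_{X \in \cK} [X]$. It is connective, and $\pi_0 \Lambda$ is the category algebra $\Z_p[\Ho\cK]$, which is semiperfect. By~(A5), the $\Lambda$-module $M = \bigoplus_X U(X)$ is bounded below, with homotopy groups finitely generated over $\Z_p$.

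Form a minimal resolution of $M$: kill the lowest homotopy group by a projective cover, and repeat. If $P_n$ is the projective $\pi_0\Lambda$-module used in degree $n$, then minimality gives
\[
P_n \otimes_{\pi_0 \Lambda} S \cong \pi_n(U \otimes_\cK S)
\]
for each simple $S$. So $P_n = 0$ for large $n$, and $M$ is perfect.

The perfect $\Lambda$-modules form a category equivalent to $\thick{\cK}$. Let $V$ correspond to $M$. The identity of $M$ gives a map $V \to U$ inducing equivalences $V(X) \to U(X)$, and (A5) finishes the proof. \done
\end{proof}

The next result allows us to forget part of a base and recover it afterwards.

\begin{propn}\label{propn:reflect}
Let $q \colon B' \to B$ be a map of bases with connected $p$-finite fibres. Let $\cK$ be a finite set of cells over $B$, closed under retracts, and let $\cK'$ be the finite set of their lifts to $B'$. If $U \in \cS(B')$ and $q_! U \in \thick{\cK}$, then $U \in \thick{\cK'}$.
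\end{propn}

\begin{proof}
By Lemma~\ref{lemma:descent}, $\Gamma(X', U)$ has finite type for all $X' \in \cK'$, and the presheaf $(q_!U)(-)$ on $\cK$ is the left Kan extension of the presheaf $U(-)$ on $\cK'$. Hence
\[
U \otimes_{\cK'} q^* S \simeq (q_! U) \otimes_\cK S
\]
for every module $S$ on $\cK$. So every module of the form $q^* S$ is good for $U$. We claim that every simple module on $\cK'$ is good.

We recall two facts about modules on a finite category in which idempotents split (see~\cite{Ste}). First, each simple module $S'$ has an \demph{apex}. This is an object $X'$ such that $S'(X')$ is a simple $\Aut(X')$-module, the non-invertible endomorphisms of $X'$ act as zero, and $S'$ vanishes on all objects not having $X'$ as a retract.

Second, a module $N$ on a full subcategory $\cX$ has a \demph{minimal extension} $N^\natural$, namely the image of the map from its left to its right Kan extension. This is additive in $N$. For any module $T$, the module $(T|_\cX)^\natural$ is a subquotient of $T$, and the remaining composition factors of $T$ vanish on $\cX$.

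Let $S'$ be simple, with apex $X'$ lying over $X \in \cK$. By descending induction on the order of $\prod_n \pi_n X$, we may assume that a simple module is good whenever its apex lies over a cell having $X$ as a proper retract.

Take automorphism groups in the homotopy categories. The kernel of $\Aut(X') \to \Aut(X)$ is a quotient of a fundamental group of the space of lifts, so it is a $p$-group and acts trivially on $S'(X')$. We may therefore induce $S'(X')$ from the image of $\Aut(X')$ up to $\Aut(X)$. Let the non-invertible endomorphisms of $X$ act as zero, and let $S$ be the minimal extension to $\cK$. Then $S$ vanishes on all cells not having $X$ as a retract.

Let $\cX \subseteq \Ho\cK'$ consist of the objects over $X$, and put $T = q^* S$. The non-invertible maps of $\cX$ act as zero on both $T$ and $S'$, and $S'(X')$ is an $\Aut(X')$-summand of $T(X')$. So $S'|_\cX$ is a summand of $T|_\cX$, and $S' = (S'|_\cX)^\natural$ is a summand of $(T|_\cX)^\natural$. The module $T$ is good, and its composition factors vanishing on $\cX$ are good by the inductive hypothesis. Hence $(T|_\cX)^\natural$ is good, and so is $S'$. This proves the claim.

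Take $V \to U$ as in Lemma~\ref{lemma:criterion}, with cofibre $U'$. Then $q_! U' \in \thick{\cK}$, and $\Gamma(X, q_! U') = 0$ for all $X \in \cK$ by Lemma~\ref{lemma:descent}(a). Hence $q_! U' = 0$, and so $U' = 0$. \done
\end{proof}

\section{Finiteness}
\label{sec:finite}

A space is \demph{$d$-truncated} if its homotopy groups vanish above degree $d$. The whole of this section is devoted to the following result.

\begin{thm}\label{thm:finite}
Let $B$ be a base and $U \in \cS(B)$. If the fibre $U_b$ is tame then so is $U$. More precisely, let $d \geq 0$ and suppose that $U_b$ lies in the thick subcategory generated by the $d$-truncated cells. Then $U$ lies in the thick subcategory generated by the cells whose fibres over $B$ are $d$-truncated.
\end{thm}

The case $d = 0$ is Smith theory. For a finite $p$-group $P$, an object $Y \in \cS(BP)$ and a subgroup $H \leq P$, write $Y^{hH} = \Gamma(BH, Y)$. Write $Y_{hP}$ for the colimit of $Y$.

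\begin{lemma}\label{lemma:smith}
Suppose that the fibre of $Y \in \cS(BP)$ has finite-dimensional cohomology.
\begin{enumerate}
\item $Y^{hP}$ has finite-dimensional cohomology. It is zero if $Y^{hH} = 0$ for some subgroup $H$.
\item If $Y^{hH} = 0$ for all $H \neq 1$ then $Y_{hP}$ has finite-dimensional cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
Any subgroup is joined to $P$ by a chain of subgroups, each normal of index $p$ in the next. So~(a) follows from~(A4).

For~(b), let $C \leq P$ be central of order $p$. By~(A4), $Y_{hC}$ has finite-dimensional cohomology. It carries an action of $P/C$. Every lift to $P$ of a non-trivial subgroup of $P/C$ is non-trivial, so by Lemma~\ref{lemma:descent}(a), this action again satisfies the hypothesis of~(b). The result follows by induction on $|P|$. \done
\end{proof}

For a $p$-subgroup $Q \leq \pi_1 B$, let $B_Q \to B$ be the corresponding cover. It is a cell with $0$-truncated fibres. The \demph{support} of $U \in \cS(B)$ is the set of $Q$ such that $\Gamma(B_Q, U) \neq 0$.

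\begin{propn}\label{propn:zero}
Let $U \in \cS(B)$, with $U_b \in \thick{S^0}$.
\begin{enumerate}
\item If $\widetilde{B}$ is the universal cover of $B$ then evaluation $\Gamma(\widetilde{B}, U) \to U_b$ is an equivalence.
\item The support of $U$ is closed under conjugation and passage to subgroups.
\item $U$ lies in the thick subcategory generated by the $[B_Q]$ with $Q$ in the support.
\end{enumerate}
\end{propn}

\begin{proof}
For~(a), we may assume that $U$ is a family. If $K$ is connected and $p$-finite then $U_b \to \Map(K, U_b)$ is an equivalence, since this is true of $S^0$ and $\Map(K, -)$ is exact. Now $\widetilde{B}$ is the realization of the bar construction $G^\bullet$, where $G = \Omega\widetilde{B}$ is connected and $p$-finite. Each map $G^m \to \widetilde{B}$ is null. Hence $\Gamma(\widetilde{B}, U) = \Tot \Gamma(G^\bullet, U)$ is the totalization of a diagram that is constant at $U_b$.

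Put $Y = \Gamma(\widetilde{B}, U)$, with its action of $\pi_1 B$. Then $\Gamma(B_Q, U) = Y^{hQ}$, so (b) follows from Lemma~\ref{lemma:smith}(a).

We prove~(c) by induction on the support. If it is empty then $U_b = 0$, so $U = 0$. Otherwise let $Q$ be a maximal member, and put $W = N(Q)/Q = \Map_B(B_Q, B_Q)$. Let $P$ be a Sylow $p$-subgroup of $W$. By maximality and Lemma~\ref{lemma:smith}, both $Y^{hQ}$ and $(Y^{hQ})_{hP}$ have finite-dimensional cohomology.

Take $\cK = \{B_Q\}$, so that a module $S$ is a representation of $W$. By transfer, $U \otimes_\cK S$ is a retract of $(U(B_Q) \otimes S)_{hP}$. Since $S$ is filtered by trivial representations of $P$, it is good. Lemma~\ref{lemma:criterion} now gives a map $V \to U$ with $V \in \thick{B_Q}$. The support of $V$ consists of subgroups of conjugates of $Q$. So the cofibre has smaller support than $U$, and its fibre is still in $\thick{S^0}$. \done
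\end{proof}

For the inductive step we need a functor that picks out the cells with a given top homotopy group. Fix $d \geq 1$ and a non-trivial finite $p$-group $A$, abelian if $d \geq 2$. Let $D$ be the classifying space for fibrations with fibre $K(A, d)$. It is a base, whose only homotopy groups are
\[
\pi_1 D = \Out(A), \qquad \pi_{d + 1} D = Z(A).
\]
Write $G_\delta$ for the fibre of the universal fibration at $\delta \in D$. For a normal subgroup $N$ of $\pi_d G_\delta$, write $G_\delta/N$ for the $d$-truncated space obtained by killing $N$.

Define $\Phi \colon \cS(B) \to \cS(B \times D)$ on families by
\[
(\Phi U)_{(b, \delta)} =
\cofib\Bigl( \colim_{N \neq 1} \Map(G_\delta/N, U_b) \to \Map(G_\delta, U_b) \Bigr).
\]
The colimit is over a finite poset of normal subgroups. So $\Phi$ is exact, and it evidently commutes with passage from $B$ to the point $b$.

A cell $\overline{X}$ over $B \times D$ amounts to a cell over $B$ together with a fibration $X \to \overline{X}$ with fibre $K(A, d)$. If $N \leq A$ is normal and invariant under the monodromy, there is a fibrewise quotient $X \to X/N$. Both $X$ and $X/N$ are cells over $B$. Put
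\[
\Delta(\overline{X}) = \fib\Bigl( [X] \to \lim_{N} [X/N] \Bigr) \in \cS(B),
\]
the limit being over the non-trivial invariant normal subgroups.

\begin{lemma}\label{lemma:phi}
\begin{enumerate}
\item Let $X$ be a cell over $B$ whose fibres are $d$-truncated, with $\pi_d$ of order at most $|A|$. If this group is not isomorphic to $A$ then $\Phi[X] = 0$. If it is, then $\Phi[X] \simeq [\overline{X}]$, where $\overline{X}$ is the fibrewise $(d - 1)$-truncation of $X$.
\item For each cell $\overline{X}$ over $B \times D$ there is an equivalence
\[
\map([\overline{X}], \Phi U) \simeq \map(\Delta(\overline{X}), U),
\]
natural in $U \in \cS(B)$.
\item If the fibres of $\overline{X}$ over $B$ are $(d - 1)$-truncated, the resulting unit $[\overline{X}] \to \Phi\Delta(\overline{X})$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $X_b$ is $d$-truncated, $\Map(G_\delta/N, X_b)$ is the union of those components of $\Map(G_\delta, X_b)$ whose kernel on $\pi_d$ contains $N$. Over a component with kernel $N_0 \neq 1$, the colimit is indexed by a poset with greatest element $N_0$, so that component is collapsed. What remains is the space of maps $G_\delta \to X_b$ that are injective on $\pi_d$, with a base-point adjoined.

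In the first case this space is empty. In the second, such a map amounts to a point of $\overline{X}_b$ and an equivalence from $G_\delta$ to the fibre of $X \to \overline{X}$ at that point. These data form the fibre of $\overline{X}$ over $(b, \delta)$.

(b) Filter the colimit in the definition of $\Phi U$ by skeleta. The $k$th layer is the wedge, over chains $N_0 < \cdots < N_k$, of the spaces $\Sigma^k \Map(G_\delta/N_k, U_b)$. The monodromy permutes the summands.

As $\overline{X}$ is connected, a section of a disjoint union stays in one summand, and that summand must be invariant. A wedge is a finite colimit of disjoint unions, so $\Gamma(\overline{X}, -)$ takes each layer to the wedge over the invariant chains of the spaces $\Sigma^k\Gamma(X/N_k, U)$. Hence the natural map
\[
\cofib\Bigl( \colim_{N} \Gamma(X/N, U) \to \Gamma(X, U) \Bigr) \to \Gamma(\overline{X}, \Phi U)
\]
is an equivalence, where $N$ now ranges over non-trivial invariant normal subgroups. Apply $\map(S^0, -)$.

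(c) The fibres of $X$ and $X/N$ over $B$ are $d$-truncated, with $\pi_d$ equal to $A$ and $A/N$ respectively. So by~(a), the map $\Phi\Delta(\overline{X}) \to \Phi[X]$ is an equivalence. Its composite with the unit is the image of the identity of $X$ under $\Gamma(X, [X]) \to \Gamma(\overline{X}, \Phi[X])$, and this is the equivalence $[\overline{X}] \simeq \Phi[X]$ of~(a). \done
\end{proof}

Call a cell over $B \times D$ \demph{low} if its fibres over $B$ are $(d - 1)$-truncated. The objects $W$ for which $\map(W, \Phi-)$ is representable form a thick subcategory. So $\Delta$ extends to an exact functor $L$, defined on the thick subcategory generated by the low cells, with
\[
\map(LW, U) \simeq \map(W, \Phi U), \qquad W \simeq \Phi L W.
\]
It takes values in the thick subcategory generated by cells whose fibres are $d$-truncated with $\pi_d$ a quotient of $A$.

\begin{prooflike}{Proof of Theorem~\ref{thm:finite}}
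We use induction on $d$, for all bases at once. The case $d = 0$ is Proposition~\ref{propn:zero}(c).

Let $d \geq 1$. List the finite $p$-groups (the abelian ones, if $d \geq 2$) as $A_0 = 1, A_1, A_2, \ldots$, in order of non-decreasing size. Let $\cC_m \subseteq \cS$ be the thick subcategory generated by the $d$-truncated cells whose $\pi_d$ is among $A_0, \ldots, A_m$. Then $U_b \in \cC_m$ for some $m$, and we use a further induction on $m$. The case $m = 0$ is the theorem for $d - 1$. So let $m \geq 1$, and form $\Phi$ and $L$ using $A = A_m$.

\emph{Step 1: $W = \Phi U$ lies in the thick subcategory generated by the low cells.}
Put $O = \Out(A)$, and let $q \colon B \times D \to B \times BO$ be the projection. Its fibre is $K(Z(A), d + 1)$.

By Lemma~\ref{lemma:phi}(a), $W_b = \Phi(U_b) \in \cS(D)$ lies in the thick subcategory generated by cells $\overline{X} \to D$ with $\overline{X}$ itself $(d - 1)$-truncated. The same is then true of $(q_! W)_b \in \cS(BO)$. So the fibre of $q_! W$ at a point of $B \times BO$ is generated by finite covers of such spaces $\overline{X}$, and these are $(d - 1)$-truncated.

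By the theorem for $d - 1$, we have $q_! W \in \thick{\cK}$ for a finite set $\cK$ of cells with $(d - 1)$-truncated fibres over $B \times BO$. We may take their fibres over $B$ to be $(d - 1)$-truncated as well. For $d \geq 2$ this is automatic, since $BO$ is $1$-truncated.

For $d = 1$, Proposition~\ref{propn:zero}(c) lets us use the covers $(B \times BO)_Q$ with $Q$ in the support of $q_! W$. We need $Q_0 = Q \cap O$ to be trivial. By parts (a) and~(b) of that proposition, $\Gamma(BQ_0, (q_! W)_b) \neq 0$. But $(q_! W)_b$ is generated by the cell $\mathrm{point} \to BO$, which has no sections over $BQ_0$ unless $Q_0 = 1$.

The property of having $(d - 1)$-truncated fibres over $B$ passes to retracts and to lifts. So Proposition~\ref{propn:reflect} completes Step~1.

\emph{Step 2: an object $Y \in \cC_m$ with $\Phi Y = 0$ lies in $\cC_{m - 1}$.}
Here the base is a point. Consider the exact functor
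\[
Y \mapsto \cofib(L\Phi Y \to Y)
\]
on $\cC_m$. It sends a generator $[X]$ to itself if $\pi_d X \not\cong A$, and to $\lim_N [X/N]$ if $\pi_d X \cong A$. So it takes values in $\cC_{m - 1}$. It fixes $Y$ when $\Phi Y = 0$.

\emph{Step 3.}
By Step~1, $LW$ is defined. Let $U'$ be the cofibre of the counit $LW \to U$. Since the unit $W \to \Phi LW$ is an equivalence, $\Phi U' = 0$, and therefore $\Phi(U'_b) = 0$. The fibres of $LW$ and $U$ lie in $\cC_m$, so $U'_b$ does too. By Step~2, $U'_b \in \cC_{m - 1}$.

By induction on $m$, the object $U'$ is generated by cells with $d$-truncated fibres. So is $LW$, and hence so is $U$. \done
\end{prooflike}

\section{Euler characteristic}
\label{sec:euler}

A tame object is built from cells using retracts as well as cofibres, so we cannot simply count its cells. We use a Hattori--Stallings trace instead.

Let $K_0(B)$ be the Grothendieck group of tame objects of $\cS(B)$. A connective ring spectrum has the same $K_0$ as its $\pi_0$~\cite{BGT}. So $K_0(B)$ is the filtered colimit, over finite sets $\cK$ of cells, of the groups $K_0(\Z_p[\Ho\cK])$. It is generated by the images of idempotent matrices over these rings.

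A \demph{trace function} on a category is a $\Q_p$-valued function $\tau$ on its endomorphisms such that $\tau(ab) = \tau(ba)$. We extend $\tau$ linearly, and then to square matrices by summing along the diagonal. A trace function on the homotopy category of cells over $B$ induces a homomorphism $K_0(B) \to \Q_p$, sending the image of an idempotent matrix $e$ to $\tau(e)$.

Let $\phi$ be an endomorphism in a category with finite hom-sets in which idempotents split. Some positive power of $\phi$ is idempotent; split it as $sr$ with $rs = 1$. The object $X_\phi$ through which it splits is the \demph{eventual image} of $\phi$, and $\phi_\infty = r\phi s$ is an automorphism of $X_\phi$. The pairs $(X_\phi, \phi_\infty)$ belonging to $\phi = ab$ and $\phi = ba$ are isomorphic.

\begin{defn}
Let $\kappa$ be the trace function on the homotopy category of connected $p$-finite spaces given by
\[
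\kappa(\phi) =
\begin{cases}
|X_\phi| & \text{if } \phi_\infty = 1, \\
0 & \text{otherwise.}
\end{cases}
\]
The \demph{Euler characteristic} $\chi(Y)$ of a tame object $Y \in \cS$ is its image under the homomorphism induced by $\kappa$. A space $Z$ is \demph{tame} if its completion $\widehat{Z}_+ \in \cS$ is tame, and then $\chi(Z) = \chi(\widehat{Z}_+)$.
\end{defn}

Completion preserves colimits. So tame spaces are closed under pushouts, and $\chi$ satisfies (E1) and~(E2). Clearly $\chi(X) = |X|$ when $X$ is $p$-finite.

For the product formula we need a version of the familiar fact that characters of projective modules vanish on $p$-singular elements.

\begin{lemma}\label{lemma:regular}
Let $\tau$ be a trace function on a finite category in which idempotents split. If $\tau$ vanishes on all automorphisms of order prime to $p$, then $\tau(e) = 0$ for every idempotent matrix $e$ over the $\Z_p$-algebra of the category.
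\end{lemma}

\begin{proof}
First let $\tau$ be any trace function, and put $\tau'(\phi) = \tau(\phi^p)$. We show that $\tau(e) = \tau'(e)$. After scaling, $\tau$ takes values in $\Z_p$. After repeating objects, $e$ is an element $\sum_\phi c_\phi \phi$ of the category algebra.

Expand $e^{p^k}$ as a sum of words, and group the cyclically composable words into rotation classes. Each is a power of a primitive word $v$ of length $p^j$, for some $j \leq k$. If $c_v$ is the product of the coefficients of the letters of $v$, then
\[
\tau(e^{p^k}) = \sum_{j \leq k}\ \sum_{v} p^j\, c_v^{\,p^{k - j}}\, \tau\bigl(v^{p^{k - j}}\bigr),
\]
with one $v$ taken from each rotation class. In the same way,
\[
\tau'(e^{p^{k - 1}}) = \sum_{j \leq k - 1}\ \sum_{v} p^j\, c_v^{\,p^{k - j - 1}}\, \tau\bigl(v^{p^{k - j}}\bigr).
\]
For $c \in \Z_p$ and $i \geq 1$ we have $c^{p^i} \equiv c^{p^{i - 1}} \pmod{p^i}$. So $\tau(e) \equiv \tau'(e) \pmod{p^k}$ for all $k$, as required.

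Iterating, $\tau(e)$ is the value on $e$ of the trace function $\phi \mapsto \tau(\phi^{p^n})$. For large $n$ we have $\phi^{p^n} = s\phi_\infty^{p^n} r$, and $\phi_\infty^{p^n}$ has order prime to $p$. Under the hypothesis, that trace function is therefore zero. \done
\end{proof}

\begin{propn}\label{propn:fubini}
Let $B$ be connected and $p$-finite, and let $E \to B$ be a fibration with tame fibre $F$. Then $E$ is tame and $\chi(E) = \chi(F)\,|B|$.
\end{propn}

\begin{proof}
The completed fibres form a family $U$ over $B$, with fibre $\widehat{F}_+$ and colimit $\widehat{E}_+$. By Theorem~\ref{thm:finite}, $U$ is tame. Hence so is $E$.

The numbers $\chi(E)$ and $\chi(F)|B|$ are the images of the class of $U$ in $K_0(B)$ under two trace functions. On an endomorphism $\phi$ of a cell $X$ over $B$, the first takes the value $\kappa(\phi)$, with $\phi$ regarded just as a map of spaces. The second takes the value
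\[
|B| \sum_j \kappa(\phi_j),
\]
where the sum is over the components $X_j$ of $X_b$ preserved by $\phi$, and $\phi_j$ is the restriction of $\phi$ to $X_j$. By Lemma~\ref{lemma:regular}, it is enough to compare the two when $\phi$ is an automorphism of order prime to $p$.

If $\phi = 1$, they agree because $|X| = |B|\,|X_b|$. Suppose that $\phi \neq 1$. We show that both are zero.

The classes of automorphisms over $B$ that become trivial as maps of spaces form a quotient of a fundamental group of $\Map(X, B)$. This is a $p$-group, so $\kappa(\phi) = 0$.

Next, $\pi_0 X_b$ is a transitive $\pi_1 B$-set, so its automorphism group is a $p$-group. Thus $\phi$ preserves every component $X_j$. It is therefore an automorphism over the cover $B_1$ of $B$ through which $X \to B$ factors with connected fibres. Such automorphisms are the sections of a bundle of groups over $B_1$, with fibre the group of self-equivalences of $X_j$.

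If $\phi_j$ were homotopic to the identity, $\phi$ would be a section of the sub-bundle of identity components. Those components are connected and $p$-finite. So, by their Postnikov towers, the homotopy classes of such sections form a $p$-group, and this would force $\phi = 1$. Hence $\kappa(\phi_j) = 0$ for all $j$. \done
\end{proof}

\begin{thm}\label{thm:main}
Every space in $\cT_p$ is tame, and $\chi$ is a function $\cT_p \to \Z[1/p]$ satisfying \textup{(E1)--(E3)}. If $R$ is a commutative ring and $\psi \colon \cT_p \to R$ satisfies \textup{(E1)--(E3)}, then there is a unique ring homomorphism $\theta \colon \Z[1/p] \to R$ such that $\psi = \theta \circ \chi$.
\end{thm}

\begin{proof}
Consider the following property of a tame space $B$.
\begin{quote}
Whenever $E \to B$ is a map whose fibres are all tame with the same Euler characteristic $c$, the space $E$ is tame and $\chi(E) = c\,\chi(B)$.
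\end{quote}
The empty space has this property, and by Proposition~\ref{propn:fubini} so does every connected $p$-finite space. It passes to pushouts, since a pushout decomposition of $B$ pulls back to one of $E$.

It also passes to extensions. Let $B_1 \to B \to B_0$ be a fibre sequence with $B_0$ connected, where $B_1$ and $B_0$ have the property. Then $B$ is tame, with $\chi(B) = \chi(B_1)\chi(B_0)$. Given $E \to B$ as above, the fibre of $E \to B_0$ is the restriction of $E$ to $B_1$. It is therefore tame, with Euler characteristic $c\,\chi(B_1)$. Hence $E$ is tame, with $\chi(E) = c\,\chi(B_1)\chi(B_0) = c\,\chi(B)$.

So every member of $\cT_p$ is tame and has the property. This proves~(E3). By induction on the construction of a member of $\cT_p$, the values of $\chi$ lie in $\Z[1/p]$.

Now let $\psi$ be given. By (E1) and~(E2), a set with $n$ elements has $\psi = n$. Apply~(E3) to the path fibrations over the spaces $K(\Z/p, n)$. We find that $p$ is invertible in $R$, and that $\psi(K(\Z/p, n)) = p^{(-1)^n}$. So there is exactly one ring homomorphism $\theta \colon \Z[1/p] \to R$, and $\psi$ agrees with $\theta \circ \chi$ on these spaces, the point and the empty space. They generate $\cT_p$ under pushouts and extensions, so the two functions agree everywhere. \done
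\end{proof}

\begin{examples}
\begin{enumerate}
\item Finite complexes belong to $\cT_p$, and (E1) and~(E2) show that $\chi$ is their usual Euler characteristic.
\item The suspension of $K(\Z/2, 2)$ is neither a finite complex nor $2$-finite. Its Euler characteristic is $1 + 1 - 2 = 0$.
\item Let $G$ be a $p$-finite loop space acting, up to coherent homotopy, on any $F \in \cT_p$. Then $\chi(F_{hG}) = \chi(F)/|G|$.
\item Let a discrete group $\Pi$ act cellularly and cocompactly on a contractible complex, with finite $p$-groups as stabilizers. Then $B\Pi \in \cT_p$, and $\chi(B\Pi)$ is the sum of $(-1)^{\dim\sigma}/|\Pi_\sigma|$ over the orbits of cells $\sigma$, provided that each stabilizer fixes its cell pointwise. This is the rational Euler characteristic of $\Pi$.
\end{enumerate}
\end{examples}

If (E3) is dropped, there are many more invariants.

\begin{cor}\label{cor:indep}
Any assignment of rational numbers to the connected $p$-finite homotopy types extends to a function $\cT_p \to \Q_p$ that vanishes on $\emptyset$ and satisfies~\textup{(E2)}. In particular, the Grothendieck group of the class generated from the $p$-finite spaces by pushouts is free abelian on the connected $p$-finite homotopy types.
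\end{cor}

\begin{proof}
In the definition of $\kappa$, replace $|X_\phi|$ by the number assigned to $X_\phi$. This proves the first statement. So the connected $p$-finite types are linearly independent in the Grothendieck group, which they clearly span. \done
\end{proof}

\section{Relations with the Euler characteristic of a category}
\label{sec:cats}

Let $\A$ be a finite category. Recall from~\cite{Lei} that a \demph{weighting} on $\A$ is a family of rational numbers $k^a$, one for each object, such that $\sum_b |\A(a, b)|\, k^b = 1$ for all $a$. If both $\A$ and its opposite admit weightings, the \demph{Euler characteristic} of $\A$ is $\chi(\A) = \sum_a k^a$. It is invariant under equivalence of categories.

Suppose that $\A$ is skeletal and that all its endomorphisms are invertible. By Theorem~1.4 of~\cite{Lei}, $\A$ has Euler characteristic, and its unique weighting is
\begin{equation}\label{eq:weight}
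k^a = \sum \frac{(-1)^n}{|\Aut(a_0)| \cdots |\Aut(a_n)|}.
\end{equation}
The sum is over all $n \geq 0$ and all paths $a = a_0 \to \cdots \to a_n$ through distinct objects.

\begin{thm}\label{thm:cats}
Let $\A$ be a finite skeletal category in which every endomorphism monoid is a $p$-group. Let $X$ be a diagram of spaces on $\A$ with values in $\cT_p$. Then $\colim X \in \cT_p$, and
\[
\chi(\colim X) = \sum_a k^a \chi(Xa).
\]
In particular, $B\A \in \cT_p$ and $\chi(B\A) = \chi(\A)$.
\end{thm}

\begin{proof}
We use the standard decomposition of a homotopy colimit over such a category~\cite{Slo}. The colimit is built by attaching, for each sequence $a_0, \ldots, a_n$ of distinct objects, a copy of $\Delta^n \times Y$ along $\partial\Delta^n \times Y$. Here $Y$ is the homotopy quotient of
\[
Xa_0 \times \A(a_0, a_1) \times \cdots \times \A(a_{n - 1}, a_n)
\]
by the $p$-group $\Aut(a_0) \times \cdots \times \Aut(a_n)$. Each $Y$ is an extension of members of $\cT_p$, and (E3) gives its Euler characteristic. By~(E2), attaching it adds $(-1)^n \chi(Y)$. Summing and using~(\ref{eq:weight}) gives the formula. For the last statement, let $X$ be constant at a point. \done
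\end{proof}

So for these categories, Euler characteristic is an invariant of the classifying space, and it is characterized by the universal property of Theorem~\ref{thm:main}. It naturally takes values in $\Z[1/p]$.

The formula of Theorem~\ref{thm:cats} is a homotopical form of Leinster's formula for fibrations (Proposition~2.8 of~\cite{Lei}). Related formulas for homotopy colimits of categories are proved by Fiore, L\"uck and Sauer~\cite{FLS}. No freeness condition is needed here, and the automorphism groups need only act up to coherent homotopy.

\begin{examples}
\begin{enumerate}
\item Take a compact triangulated orbifold whose stabilizers are $p$-groups. Proposition~2.12 of~\cite{Lei} identifies its orbifold Euler characteristic with that of a finite category, to which Theorem~\ref{thm:cats} applies. So it is $\chi$ of the classifying space.

\item The endomorphisms must be invertible. The monoid $\{1, e\}$ with $e^2 = e$ has Euler characteristic $1/2$, but its classifying space is contractible.

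\item Two primes cannot be mixed. The cofibre of
\[
B(\Z/2) \vee B(\Z/3) \to B(\Z/6)
\]
is simply connected and acyclic, hence contractible. Forming the wedge and the cofibre by Grothendieck constructions gives a finite category in which all endomorphisms are invertible. Its classifying space is contractible, but its Euler characteristic is
\[
1 + \tfrac{1}{6} - \bigl(\tfrac{1}{2} + \tfrac{1}{3} - 1\bigr) = \tfrac{4}{3}.
\]
The same calculation applies to any ring-valued function satisfying (E1)--(E3) on a class that contains both $\cT_2$ and $\cT_3$ and is closed under pushouts and extensions. It shows that $3$ is invertible and $1/3 = 0$, so the ring is zero.
\end{enumerate}
\end{examples}

\section{Appendix: $p$-profinite spaces}

The $\infty$-category $\cP$ of \demph{$p$-profinite spaces} is the pro-completion of the $\infty$-category of $p$-finite spaces. Cochains $C^*$ and cohomology $H^*$ are extended to $\cP$ by taking filtered colimits. General references are \cite{Mor}, \cite{LurS} and~\cite{LurR}. We use the following facts, in which $C = \Z/p$.

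\begin{itemize}
\item[(A1)] $\cP$ has all small limits and colimits. The completion functor $Z \mapsto \widehat{Z}$ from spaces to $\cP$ preserves colimits and cohomology. A map in $\cP$ is an equivalence if it induces an isomorphism on $H^*$. The functor $C^*$ takes colimits to limits, and it takes finite limits and cofiltered limits to colimits of $E_\infty$-algebras over $\F_p$.

\item[(A2)] For $p$-finite $B$, taking colimits gives an equivalence from the diagrams $B \to \cP$ to the objects of $\cP$ over $B$. Its inverse takes fibres.

(The fibres of a colimit are as claimed by the Eilenberg--Moore theorem, since $p$-groups act nilpotently on $\F_p$-vector spaces. That an object over $B$ is the colimit of its fibres is clear when the object is $p$-finite, and passes to cofiltered limits.)

\item[(A3)] For $Y \in \cP$ there is a natural isomorphism $H^* \Map(BC, Y) \cong T H^* Y$, where $T$ is Lannes's exact functor on unstable modules. If $C$ acts on $Y$ then, correspondingly, $H^*(Y^{hC}) \cong \Fix H^*(Y_{hC})$. See \cite{Lan} and~\cite{Mor}.

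\item[(A4)] Let $C$ act on a pointed $Y \in \cP$ with finite-dimensional cohomology. Then $Y^{hC}$ has finite-dimensional cohomology. If $Y^{hC}$ is contractible, then the reduced homotopy quotient $Y_{hC}$ has finite-dimensional cohomology.

(The unstable module $M = H^*(Y_{hC})$ is finitely generated over $H^*BC$. By algebraic Smith theory \cite{DW,LZ}, the map $M \to H^*BC \otimes \Fix M$ becomes an isomorphism when the Euler class is inverted. Both statements follow from this and~(A3).)

\item[(A5)] The simply connected objects of $\cP$ with cohomology of finite type are equivalent to the simply connected spaces whose homotopy groups are finitely generated $\Z_p$-modules, compatibly with cohomology~\cite{LurR}.

Consequently, if $Y \in \cS$ has finite type, then the spectrum $\map(S^0, Y)$ is bounded below, its homotopy groups are finitely generated over $\Z_p$, and its mod~$p$ homology is dual to $H^* Y$. If $Y = K_+$ with $K$ $p$-finite, it is the $p$-completed suspension spectrum of $K_+$.
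\end{itemize}

The following form of the Sullivan conjecture is due to Lurie~\cite{LurS}. As it appears in lecture notes, we include a proof along his lines.

\begin{thm}\label{thm:atomic}
If $K$ is connected and $p$-finite then $\Gamma(K, -)$ preserves finite colimits of diagrams $K \to \cP$.
\end{thm}

\begin{proof}
The initial object is clearly preserved. For pushouts, it is enough to treat the functor $\Map(K, -)$. Indeed, $\Gamma(K, U)$ is the fibre of $\Map(K, \colim U) \to \Map(K, K)$ over the identity, and taking fibres over a $p$-finite space preserves colimits by~(A2).

For $K = BC$, the result follows from~(A3), the exactness of $T$ and the Mayer--Vietoris sequence. If the theorem holds for the base and the fibre of a fibration then it holds for the total space, since sections can be taken in two stages. By Postnikov towers, it remains to treat $K = K(C, n)$ with $n \geq 2$.

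Write $K$ as the realization of the bar construction $G^\bullet$, where $G = K(C, n - 1)$. By induction, the theorem holds for each $G^m$. If $Z$ is $p$-finite then, being truncated, it satisfies
\[
\Map(K, Z) \simeq \Tot_m \Map(G^\bullet, Z)
\]
for all large $m$. These are finite limits. So by~(A1), $C^*\Map(K, Z)$ is the realization of the simplicial $E_\infty$-algebra $C^*\Map(G^\bullet, Z)$, and this realization can be computed on underlying complexes. Taking filtered colimits, the same holds for all $Z \in \cP$.

Each functor $C^*\Map(G^m, -)$ takes pushouts to pullbacks of complexes, and realization of complexes preserves pullbacks. So $C^*\Map(K, -)$ takes pushouts to pullbacks, and the result follows from~(A1). \done
\end{proof}

\end{document}
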